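\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\Ob}{\mathcal O}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title{Checkerboard Intervals of Sign Regular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A real matrix is sign regular with signature \((\eps_1,\eps_2,\ldots)\) if
its nonzero minors of order \(k\) have sign \(\eps_k\) for every \(k\).
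We prove that a matrix lying, in the checkerboard ordering, between two
nonsingular sign regular matrices of the same signature is nonsingular and
sign regular with that signature.  This settles a problem of Adm, Garloff
and Titi.

The proof rests on a description of the vanishing minors.  For a nonsingular
sign regular matrix, each row of the \(k\)-th multiplicative compound is
supported on a componentwise interval.  Its endpoints increase or decrease
with the row according to the sign of
\[
 \delta_k=\eps_{k-1}\eps_{k+1}.
\]
Conversely, if the contiguous minors have the prescribed weak signs and their
supports have this shape, then the matrix is sign regular.  This extends
Fekete's criterion to vanishing minors and gives an \(O(n^3)\) test for every
signature.

The interval theorem holds more generally for rectangular matrices that are
sign regular of order \(r\), provided that any \(r-1\) consecutive rows and
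any \(r-1\) consecutive columns of each bound matrix are independent.  For no
signature can \(r-1\) be replaced by \(r-2\).
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The matrices in this paper have real entries and, unless stated otherwise,
size \(m\times n\).  A \emph{signature} is a sequence
\(\eps=(\eps_1,\eps_2,\ldots)\) of signs \(\pm1\).  A matrix is \emph{sign
regular} with signature \(\eps\) if each minor of order \(k\) is zero or has
sign \(\eps_k\), and it is \emph{strictly sign regular} if in addition no
minor vanishes.  The signature \((1,1,\ldots)\) gives the totally nonnegative
(TN) and the totally positive matrices.  General references are
\cite{Ando,FallatJohnson,Karlin}.

The \emph{checkerboard ordering} is defined by
\[
 A\le^*B
 \quad\Longleftrightarrow\quad
 (-1)^{i+j}(b_{ij}-a_{ij})\ge0\quad\text{for all }i,j.
\]
If each entry of a matrix ranges independently over a compact interval, the
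resulting box is
\[
 [A,B]_*=\{Z:A\le^*Z\le^*B\}
\]
for two of its vertices \(A,B\), called the bound matrices.  We say that a
class has the \emph{interval property} if it contains \([A,B]_*\) whenever it
contains \(A\) and \(B\).  In 1982 Garloff \cite{Garloff} proved this property
for the strictly sign regular matrices of any fixed signature.  It fails for
TN matrices, and he conjectured that it holds for the nonsingular ones.

Adm and Garloff proved that conjecture in 2013 by means of the Cauchon
algorithm \cite{AdmGarloffTN}.  They went on to treat further classes of
nonsingular matrices: almost strictly sign regular matrices, tridiagonal sign
regular matrices and a class of totally nonpositive matrices in
\cite{AdmGarloffSpecial}, and the signature \((1,\ldots,1,-1)\) in
\cite{AdmGarloffCertain}.  Adm, Al Muhtaseb, Abedel Ghani and Garloff relaxed
the nonsingularity assumption in the TN case \cite{AdmRelaxing}.  Choudhury,
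Kannan and Khare considered minors up to a prescribed order; they needed two
test matrices for positivity and up to \(2^{m+n-1}\) for nonnegativity
\cite{ChoudhuryKannanKhare}.  Adm, Garloff and Titi posed the general
problem: do the nonsingular sign regular matrices of an arbitrary fixed
signature have the interval property?  See
\cite{AdmGarloffTiti,GarloffAdmTiti} and the later survey
\cite{GarloffAlSaafinAdm}.

The difficulty comes from vanishing minors.  Contiguous minors are monotone
in the checkerboard ordering once the smaller minors have fixed signs, but
Fekete's criterion \cite{Fekete} passes from contiguous minors to all minors
only under strict inequalities.  It has been extended to almost strictly sign
regular matrices, in which every zero minor is caused by a zero entry
\cite{AlonsoPenaSerrano,GascaMicchelliPena,HuangLiuZhu}.  For TN matrices
much more is known.  De Boor and Pinkus showed that a rank deficiency spreads
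toward a corner of the matrix \cite{deBoorPinkus}, and Pinkus described all
zero minors in these terms \cite{PinkusZero}.  Recently Xie proved that each
compound row of a nonsingular TN matrix is supported on a componentwise
interval with order-preserving endpoints \cite[Theorem~3.3]{Xie}, and used
this to study powers of oscillatory matrices.

We answer the interval problem affirmatively by taking Xie's description of
the supports as an induction hypothesis.  The proof in \cite{Xie} uses a
factorization into nonnegative bidiagonal matrices, which exists only for TN
matrices.  We replace it by an induction on the order of the minors.  Interval
supports at order \(k-1\) allow both the signs and the zeros at order \(k\) to
be read from contiguous minors, and this in turn gives interval supports at
order \(k\).  The outcome is a criterion for sign regularity
(Theorem~\ref{thm:criterion}) that passes from the bound matrices to the
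relative interior of a box.  Theorem~\ref{thm:interval} is the general
interval theorem, and Theorem~\ref{thm:nonsingular} is the solution of the
problem as posed.

\section{Preliminaries}
\label{sec:preliminaries}

For integers \(a\le b\) let \([a,b]=\{a,\ldots,b\}\), and let \([n]=[1,n]\).
A \emph{pair of order \(k\)} consists of a row set
\(I=\{i_1<\cdots<i_k\}\subseteq[m]\) and a column set
\(J=\{j_1<\cdots<j_k\}\subseteq[n]\).  Its minor is
\(\Delta_{I,J}=\Delta_{I,J}(A)=\det A[I,J]\), with
\(\Delta_{\emptyset,\emptyset}=1\).  We call the pair zero or nonzero
according to its minor.  Its \emph{spread} is \((i_k-i_1)+(j_k-j_1)\).  A
\emph{gap} of \(J\) is an element of \([j_1,j_k]\setminus J\), and the pair is
\emph{contiguous} if neither set has a gap.

Sets of equal size are ordered componentwise: \(J\preceq J'\) means
\(j_s\le j'_s\) for all \(s\).  The componentwise maximum \(J\vee J'\) is their
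least upper bound.  We abbreviate \(X\cup\{a\}\) to \(Xa\) and put
\[
 J_-=J\setminus\{j_k\},\qquad
 J_+=J\setminus\{j_1\},\qquad
 J^\circ=J_-\cap J_+.
\]
Every \((k-1)\)-subset of \(J\) lies between \(J_-\) and \(J_+\).  If \(j\) is
a gap of \(J\), then
\begin{equation}
\label{eq:gap-order}
 J_-\preceq J^\circ j\preceq J_+,
 \qquad
 J_-j\preceq J\preceq J_+j,
\end{equation}
and the pairs \((I,J_-j)\), \((I,J_+j)\) have smaller spread than \((I,J)\).

The multiplicative compound \(C_k(A)\) has the entries \(\Delta_{I,J}\),
indexed by all pairs of order \(k\).  The contiguous pairs form its
\((m-k+1)\times(n-k+1)\) submatrix \(\Gamma_k(A)\), with entries
\[
 \Gamma_k(A)_{ij}=\Delta_{[i,i+k-1],[j,j+k-1]}(A).
\]
The support of a matrix is the set of positions of its nonzero entries, and
an inequality such as \(T\ge0\) is meant entrywise.

\begin{definition}
Let \(r\le\min\{m,n\}\).  The matrix \(A\) is \emph{sign regular of order
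\(r\)} with signature \(\eps\), written \(A\in\SR_r(\eps)\), if
\(\eps_kC_k(A)\ge0\) for \(1\le k\le r\).  We set
\[
 \eps_0=1,\qquad \delta_k=\eps_{k-1}\eps_{k+1}.
\]
\end{definition}

\begin{definition}
Let \(0\le k\le\min\{m,n\}\).  The matrix \(A\) is \emph{\(k\)-nondegenerate}
if any \(k\) consecutive rows are linearly independent and any \(k\)
consecutive columns are linearly independent.
\end{definition}

A \(k\)-nondegenerate matrix is \(h\)-nondegenerate for \(h\le k\).  A
nonsingular \(n\times n\) matrix is \(k\)-nondegenerate for all \(k\le n\).

Three classical facts about minors will be needed.  The first is Sylvester's
identity.  If \((X,Y)\) is a pair, \(i<i'\) lie outside \(X\), and \(j<j'\)
lie outside \(Y\), then
\begin{equation}
\label{eq:sylvester}
 \Delta_{Xi,Yj}\,\Delta_{Xi',Yj'}-\Delta_{Xi,Yj'}\,\Delta_{Xi',Yj}
 =\Delta_{X,Y}\,\Delta_{Xii',Yjj'}.
\end{equation}
The second is the three-term identity underlying Fekete's criterion
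\cite[(1.39)]{Ando}.  If \((I,J)\) has order \(k\), \(j\) is a gap of \(J\),
and \(X\subset I\) has \(k-1\) elements, then
\begin{equation}
\label{eq:fekete}
 \Delta_{X,J^\circ j}\,\Delta_{I,J}
 =\Delta_{X,J_-}\,\Delta_{I,J_+j}+\Delta_{X,J_+}\,\Delta_{I,J_-j}.
\end{equation}
The third is the bordering rule.  If \(X\subseteq U\), \(Y\subseteq V\),
\(\Delta_{X,Y}\ne0\), and \(\Delta_{Xi,Yj}=0\) for all \(i\in U\setminus X\)
and \(j\in V\setminus Y\), then \(\rank A[U,V]=|X|\).

\section{Bands and corner obstructions}
\label{sec:bands}

We begin with a form of the interval-support property that treats rows and
columns alike and applies to both \(C_k(A)\) and \(\Gamma_k(A)\).

\begin{definition}[Band]
Let \(P,Q\) be finite partially ordered sets, and let \(S\subseteq P\times Q\)
meet every row and every column.  We call \(S\) a \emph{band of orientation
\(+1\)} if
\begin{equation}
\label{eq:band}
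 (p_1,q_1),(p_2,q_2)\in S,\quad
 p_1\preceq p\preceq p_2,\quad
 q_2\preceq q\preceq q_1
 \quad\Longrightarrow\quad (p,q)\in S.
\end{equation}
It is a band of orientation \(-1\) if this holds after the order of \(Q\) is
reversed.
\end{definition}

We shall often transpose a matrix or reverse the order of its rows or
columns.  These operations preserve spread, contiguity and nondegeneracy, and
they send checkerboard intervals to checkerboard intervals.  Transposition
preserves signatures and orientations.  A reversal changes the orientation of
every band.  It also multiplies \(\eps_k\) by \((-1)^{k(k-1)/2}\), and
therefore changes the sign of every \(\delta_k\).

\begin{lemma}
\label{lem:endpoints}
Suppose that \(\supp C_k(A)\) is a band of orientation \(\delta\).  Then there
are maps \(\lambda,\rho\) from row sets to column sets such that
\begin{equation}
\label{eq:interval-support}
 \Delta_{I,J}\ne0
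 \quad\Longleftrightarrow\quad
 \lambda(I)\preceq J\preceq\rho(I).
\end{equation}
Both maps preserve order if \(\delta=1\) and reverse order if \(\delta=-1\).
The same holds with rows and columns interchanged.
\end{lemma}

\begin{proof}
We may assume \(\delta=1\).  A \(k\times n\) matrix of rank \(k\) has a least
column basis under \(\preceq\): its \(s\)-th element is the least \(t\) for
which the first \(t\) columns have rank \(s\).  Likewise it has a greatest
column basis.  Let \(\lambda(I)\) and \(\rho(I)\) be these two bases of
\(A[I,[n]]\).  Then \eqref{eq:band}, with \(p_1=p_2=I\), gives
\eqref{eq:interval-support}.

For monotonicity it suffices to compare \(I\) with a set \(I'\) obtained by
replacing some \(i\in I\) by \(i+1\notin I\).  In \(A[I,[n]]\), add \(t\) times
row \(i+1\) of \(A\) to row \(i\).  The maximal minors become
\(\Delta_{I,J}+t\Delta_{I',J}\).  For all but finitely many \(t\), their
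support is the union of the supports of rows \(I\) and \(I'\) of \(C_k(A)\).
This union therefore has a greatest element, so \(\rho(I)\) and \(\rho(I')\)
are comparable.  If \(\rho(I')\preceq\rho(I)\), then \eqref{eq:band} shows
that \((I',\rho(I))\) is nonzero, whence \(\rho(I)=\rho(I')\).  Thus
\(\rho(I)\preceq\rho(I')\) in all cases.  Similarly \(\lambda(I)\) and
\(\lambda(I')\) are comparable, and \(\lambda(I')\preceq\lambda(I)\) makes
\((I,\lambda(I'))\) nonzero and forces equality.  The last assertion follows
by transposition.
\end{proof}

Apply the lemma with \(k=1\) to the indicator matrix of a band.  It follows
that a band of orientation \(+1\) in \([p]\times[q]\) has as its rows nonempty
intervals \([a_i,b_i]\) with
\begin{equation}
\label{eq:staircase}
 1=a_1\le\cdots\le a_p,\qquad
 b_1\le\cdots\le b_p=q,\qquad
 a_i\le b_{i-1}+1.
\end{equation}
Conversely, any such rows form a band of orientation \(+1\).  In particular,
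the band contains the northwest and southeast corner cells.  If it misses a
cell, then it misses the whole closed quadrant to the northeast or to the
southwest of that cell.  For orientation \(-1\), interchange east and west.

The next lemma is the familiar double echelon pattern of TN matrices; compare
\cite{FallatJohnson}.

\begin{lemma}
\label{lem:order-two}
Let \(T\ge0\) have no zero row or column, and suppose that its nonzero minors
of order two have sign \(\delta\).  Then \(\supp T\) is a band of orientation
\(\delta\).
\end{lemma}

\begin{proof}
Assume \(\delta=1\).  The inequalities
\(t_{ij}t_{i'j'}\ge t_{ij'}t_{i'j}\), for \(i<i'\) and \(j<j'\), show that the
support is closed under coordinatewise maximum and minimum.  In the situation
of \eqref{eq:band}, choose cells \((p,b)\) and \((a,q)\) in the support.
Combining \((p,b)\) with \((p_1,q_1)\) and with \((p_2,q_2)\) gives support
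cells \((p,b')\) and \((p,b'')\) with \(b''\le q\le b'\).  If \(a\ge p\), then
\((p,q)\) is the minimum of \((a,q)\) and \((p,b')\).  Otherwise it is the
maximum of \((a,q)\) and \((p,b'')\).
\end{proof}

Monotone endpoints at one order make ranks at the next order visible in
contiguous minors.  No assumption on signs is needed for this.

\begin{lemma}
\label{lem:contiguous-rank}
Suppose that \(k=1\) or that \(\supp C_{k-1}(A)\) is a band.  If \(U,V\) are
integer intervals and \(\rank A[U,V]\ge k\), then \(A[U,V]\) has a nonzero
contiguous minor of order \(k\).
\end{lemma}

\begin{proof}
Choose a nonzero pair \((I,J)\) of order \(k\) in \(U\times V\) with least
spread, and suppose that it is not contiguous.  Then \(k\ge2\), and we may
assume that \(J\) has a gap \(j\) and that the band has orientation \(+1\).

Let \(v_t\) be column \(t\) of \(A\), restricted to the rows \([i_1,i_k]\).
The vectors \(v_t\), \(t\in J\), are independent.  By minimality, \(v_j\) lies
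in the span of those indexed by \(J_-\) and in the span of those indexed by
\(J_+\).  Hence it lies in the span of those indexed by \(J^\circ\), and
\begin{equation}
\label{eq:dependent-columns}
 \Delta_{X,J^\circ j}=0
 \qquad\text{for every \((k-1)\)-subset }X\subseteq[i_1,i_k].
\end{equation}

Let \(\lambda',\rho'\) be the endpoint maps for the columns of \(C_{k-1}(A)\).
Both \(A[I,J_-]\) and \(A[I,J_+]\) have rank \(k-1\).  Therefore
Lemma~\ref{lem:endpoints} and \eqref{eq:gap-order} give
\[
 \lambda'(J^\circ j)\preceq\lambda'(J_+)\preceq I_+,
 \qquad
 I_-\preceq\rho'(J_-)\preceq\rho'(J^\circ j).
\]
The set \(X=\lambda'(J^\circ j)\vee I_-\) thus lies between
\(\lambda'(J^\circ j)\) and \(\rho'(J^\circ j)\), so
\(\Delta_{X,J^\circ j}\ne0\).  It also lies between \(I_-\) and \(I_+\), so
\(X\subseteq[i_1,i_k]\).  This contradicts \eqref{eq:dependent-columns}.
\end{proof}

The induction will record a reason for each zero minor.  The following notion
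is a variant of the shadows of \cite{deBoorPinkus,PinkusZero}, with all four
corners allowed.

\begin{definition}[Corner obstruction]
A \emph{corner rectangle} is a set \(U\times V\), where \(U\) is an initial
(northern) or terminal (southern) segment of \([m]\), and \(V\) is an initial
(western) or terminal (eastern) segment of \([n]\).  It \emph{obstructs} a
pair \((I,J)\) of order \(k\) if
\begin{equation}
\label{eq:obstruction}
 |I\cap U|+|J\cap V|>k+\rank A[U,V].
\end{equation}
We then say that the pair is obstructed at the corresponding corner.
\end{definition}

\begin{lemma}
\label{lem:obstructions}
Let \((I,J)\) be a pair of order \(k\).
\begin{enumerate}
\item[(a)] If \(U\times V\) obstructs \((I,J)\), then \(\Delta_{I,J}=0\), and
\(I\cap U\) and \(J\cap V\) are nonempty.
\item[(b)] If \((I,J)\) is obstructed at the northeast corner, then so is
every \((I',J')\) with \(I'\preceq I\) and \(J\preceq J'\).  The analogous
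statements hold at the other corners.
\item[(c)] If \(k\ge2\), and \((I_-,J_-)\) or \((I_+,J_+)\) is obstructed at
the northeast or southwest corner, then so is \((I,J)\).
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
 \rank A[I,J]\le\rank A[U,V]+|I\setminus U|+|J\setminus V|<k
\]
under \eqref{eq:obstruction}.  Each term on the left of
\eqref{eq:obstruction} is at most \(k\), so both are positive.  This proves
(a).  The moves in (b) do not decrease either term.

For (c), suppose that a northeast rectangle \(U\times V\) obstructs
\((I_-,J_-)\).  The terminal segment \(V\) meets \(J_-\), so it contains
\(j_k\).  On passing to \((I,J)\), the left side of \eqref{eq:obstruction}
increases by at least one and the right side by exactly one.  In the other
three cases use \(i_k\in U\), \(i_1\in U\) or \(j_1\in V\).
\end{proof}

\begin{definition}
The matrix \(A\) has property \(\Ob_k(+1)\) if \(C_k(A)\) has no zero row or
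column and every zero pair of order \(k\) is obstructed at the northeast or
southwest corner.  Property \(\Ob_k(-1)\) is defined in the same way with the
northwest and southeast corners.  We write \(\Ob_k\) if one of the two
properties holds, and regard \(\Ob_0\) as always satisfied.
\end{definition}

By Lemma~\ref{lem:obstructions}(a) and (b), property \(\Ob_k(\delta)\) implies
that \(\supp C_k(A)\) is a band of orientation \(\delta\).  Transposition
preserves \(\Ob_k(\delta)\), and a reversal changes it to \(\Ob_k(-\delta)\).

\section{Interval supports of sign regular matrices}
\label{sec:supports}

In this section all orders are at most \(\min\{m,n\}\).

\subsection{From contiguous minors to all minors}

\begin{lemma}
\label{lem:independence}
If \(A\in\SR_k(\eps)\) is \(k\)-nondegenerate, then \(C_k(A)\) has no zero row
or column.
\end{lemma}

\begin{proof}
By transposition it suffices to show that any \(k\) columns are independent.
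Otherwise choose a dependent set \(J\) of \(k\) columns with \(j_k-j_1\)
minimal.  It has a gap \(j\), and the sets \(J_-j\) and \(J_+j\) are
independent.  Hence \(J_-\) and \(J_+\) index two bases of the span of the
columns in \(J\).

Choose \(I\) with \(\Delta_{I,J_-j}\ne0\), and then \(X\subset I\) with
\(\Delta_{X,J_-}\ne0\).  The change of basis gives \(\Delta_{X,J_+}\ne0\).  The
two terms on the right of \eqref{eq:fekete} have the same weak sign, and the
second is nonzero.  Thus \(\Delta_{I,J}\ne0\), a contradiction.
\end{proof}

The next two lemmas form the induction step.  The first transfers signs, and
the second transfers zeros.

\begin{lemma}
\label{lem:sign-step}
Let \(k\ge2\), and let \(A\in\SR_{k-1}(\eps)\) have property
\(\Ob_{k-1}(\delta_{k-1})\).  If \(\eps_k\Gamma_k(A)\ge0\), then
\(A\in\SR_k(\eps)\).
\end{lemma}

\begin{proof}
We may assume \(\delta_{k-1}=1\), that is, \(\eps_{k-2}=\eps_k\).  Suppose
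that \(\eps_k\Delta_{I,J}<0\) for a pair of order \(k\), and take such a pair
with least spread.  It is not contiguous, so we may assume that \(J\) has a
gap \(j\).

Consider the nonnegative \(k\times k\) matrix
\[
 N_{st}=\eps_{k-1}\Delta_{I\setminus\{i_s\},\,J\setminus\{j_t\}}.
\]
It has no zero row or column, because \(\Delta_{I,J}\ne0\).  By
\eqref{eq:sylvester}, each of its minors of order two is the product of
\(\Delta_{I,J}\) and a minor of \(A\) of order \(k-2\).  These products are
nonpositive.  By Lemma~\ref{lem:order-two}, \(\supp N\) is a band of
orientation \(-1\), so it contains \((1,k)\) and \((k,1)\).  Hence
\[
 \Delta_{I_+,J_-}\ne0,\qquad \Delta_{I_-,J_+}\ne0.
\]
Since \(\supp C_{k-1}(A)\) is a band of orientation \(+1\), relations
\eqref{eq:band} and \eqref{eq:gap-order} give
\(\Delta_{I_-,J^\circ j}\ne0\).

Now take \(X=I_-\) in \eqref{eq:fekete} and multiply by
\(\eps_{k-1}\eps_k\).  The left side is negative.  The right side is
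nonnegative by minimality of the spread, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:zero-step}
Let \(k\ge1\), and let \(A\in\SR_k(\eps)\) have property \(\Ob_{k-1}\).  If
\(\supp\Gamma_k(A)\) is a band of orientation \(\delta\), then \(A\) has
property \(\Ob_k(\delta)\).
\end{lemma}

\begin{proof}
A band meets every row and column, so \(A\) is \(k\)-nondegenerate.  By
Lemma~\ref{lem:independence}, \(C_k(A)\) has no zero row or column.  If
\(\delta=1\), the northwest and southeast entries of \(\Gamma_k(A)\) are
nonzero, and Lemma~\ref{lem:obstructions}(b) excludes obstructions of order
\(k\) at those corners.  If \(\delta=-1\), the other two corners are excluded.
It therefore suffices to show that every zero pair \((I,J)\) of order \(k\) is
obstructed at some corner.  We use induction on the spread.

Suppose first that the pair is contiguous.  Then \(\Gamma_k(A)\) vanishes on
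a closed quadrant with vertex at the corresponding cell.  The cells of this
quadrant are the contiguous pairs of order \(k\) in a corner rectangle
\(U\times V\supseteq I\times J\).  Lemma~\ref{lem:contiguous-rank} gives
\(\rank A[U,V]<k\), so this rectangle obstructs \((I,J)\).

Otherwise \(k\ge2\), and we may assume that \(J\) has a gap and that \(A\) has
property \(\Ob_{k-1}(+1)\).  If \((I_-,J_-)\) or \((I_+,J_+)\) is a zero pair,
Lemma~\ref{lem:obstructions}(c) finishes the argument.  Assume that both are
nonzero.  The left side of \eqref{eq:fekete} vanishes, and the terms on the
right have the same weak sign, so each of them vanishes.  Taking \(X=I_-\) and
then \(X=I_+\), we obtain
\[
 \Delta_{I,J_+j}=\Delta_{I,J_-j}=0
 \qquad\text{for every gap \(j\) of }J.
\]
Consequently the columns of \(A[I,J_-]\) and those of \(A[I,J_+]\) span the
same hyperplane \(H\subset\mathbb R^k\), and \(H\) contains every column of
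\(A[I,[j_1,j_k]]\).  Since \(A[I,[n]]\) has rank \(k\), one of its columns,
with index \(c\notin[j_1,j_k]\), lies outside \(H\).  Fix a gap \(j\).

If \(c<j_1\), then
\[
 \Delta_{I,J_-c}\ne0,\qquad J_-c\preceq J_-j\preceq J.
\]
The zero pair \((I,J_-j)\) is obstructed by induction.  By
Lemma~\ref{lem:obstructions}(b), its corner cannot be western, since
\((I,J_-c)\) is nonzero.  So the corner is eastern, and \((I,J)\) is obstructed
there as well.  If \(c>j_k\), then \(\Delta_{I,J_+c}\ne0\) and
\(J\preceq J_+j\preceq J_+c\).  The same reasoning obstructs \((I,J_+j)\), and
hence \((I,J)\), at a western corner.
\end{proof}

\subsection{The contiguous-minor criterion}

It remains to show that the signs at order \(k+1\) produce a band at order
\(k\).

\begin{lemma}
\label{lem:necessity}
Let \(k\ge1\), and let \(A\in\SR_{k+1}(\eps)\) be \(k\)-nondegenerate and have
property \(\Ob_{k-1}\).  Then \(\supp\Gamma_k(A)\) is a band of orientation
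\(\delta_k\).
\end{lemma}

\begin{proof}
For \(k=1\) this is Lemma~\ref{lem:order-two}, so let \(k\ge2\).  For a
nonzero pair \((X,Y)\) of order \(k-1\), put
\[
 T^{X,Y}=\bigl(\eps_k\Delta_{Xi,Yj}\bigr)_{i\notin X,\ j\notin Y}\ge0.
\]
By Lemma~\ref{lem:independence}, each \(A[Xi,[n]]\) has rank \(k\), so its
independent columns \(Y\) extend to a basis.  Thus \(T^{X,Y}\) has no zero
row, and similarly no zero column.  By \eqref{eq:sylvester} and
Lemma~\ref{lem:order-two},
\begin{equation}
\label{eq:bordered-band}
 \supp T^{X,Y}\text{ is a band of orientation }\delta_k.
\end{equation}

We first show that each contiguous zero pair \((I,J)\) of order \(k\) is
obstructed at some corner.  This assertion is invariant under reversal, so in
proving it we may assume \(\Ob_{k-1}(+1)\).  If \(\Delta_{I_-,J_-}=0\), apply
Lemma~\ref{lem:obstructions}(c).  Otherwise \(T^{I_-,J_-}\) has a zero at
\((i_k,j_k)\), and by \eqref{eq:bordered-band} it vanishes on a closed
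quadrant with that vertex.  Because \(I\) has no gap, the rows of this
quadrant together with \(I_-\) form either \(U=[1,i_k]\) or \(U=[i_1,m]\).
Likewise its columns together with \(J_-\) form either \(V=[1,j_k]\) or
\(V=[j_1,n]\).  The bordering rule gives \(\rank A[U,V]=k-1\), so
\(U\times V\) obstructs \((I,J)\).

Next we identify the possible corners.  For the rest of the proof normalize
instead by \(\delta_k=1\).  Choose a nonzero pair \((I,J)\) of order \(k\)
for which the sum of all indices is least.  Expansion along the last row gives
\(Y\subset J\) with \(\Delta_{I_-,Y}\ne0\).  By \eqref{eq:bordered-band}, the
northwest entry of \(T^{I_-,Y}\) is nonzero.  Minimality forces \(i_k\) to be
the least index outside \(I_-\), so \(I=[k]\).  By transposition \(J=[k]\).
Thus the northwest entry of \(\Gamma_k(A)\) is nonzero.  Reversing both rows
and columns shows that the southeast entry is nonzero too.

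By Lemma~\ref{lem:obstructions}(b), every contiguous zero pair is therefore
obstructed at the northeast or southwest corner, and \(\supp\Gamma_k(A)\)
satisfies \eqref{eq:band}.  It meets every row and column by nondegeneracy and
Lemma~\ref{lem:contiguous-rank}.
\end{proof}

\begin{theorem}
\label{thm:criterion}
Let \(1\le r\le\min\{m,n\}\).  The following conditions are equivalent.
\begin{enumerate}
\item[(i)] \(A\in\SR_r(\eps)\), and \(A\) is \((r-1)\)-nondegenerate.
\item[(ii)] \(\eps_k\Gamma_k(A)\ge0\) for \(1\le k\le r\), and
\(\supp\Gamma_k(A)\) is a band of orientation \(\delta_k\) for \(1\le k<r\).
\item[(iii)] \(A\in\SR_r(\eps)\), and \(A\) has property \(\Ob_k(\delta_k)\)
for \(1\le k<r\).
\end{enumerate}
When they hold, the minors of each order \(k<r\) satisfy
\eqref{eq:interval-support}, with endpoint maps that preserve order if
\(\delta_k=1\) and reverse order if \(\delta_k=-1\).
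\end{theorem}

\begin{proof}
Assume (i).  For \(k=1,\ldots,r-1\) in turn, Lemma~\ref{lem:necessity} shows
that \(\supp\Gamma_k(A)\) is a band of orientation \(\delta_k\), and
Lemma~\ref{lem:zero-step} then gives \(\Ob_k(\delta_k)\).  This proves (ii).

Assume (ii).  Then \(A\in\SR_1(\eps)\).  If \(k<r\) and \(A\in\SR_k(\eps)\)
has property \(\Ob_{k-1}\), then Lemma~\ref{lem:zero-step} gives
\(\Ob_k(\delta_k)\), and Lemma~\ref{lem:sign-step} gives
\(A\in\SR_{k+1}(\eps)\).  Induction yields (iii).

Condition (iii) implies (i), because \(\Ob_{r-1}\) includes the independence
of any \(r-1\) rows and of any \(r-1\) columns.  The final statement is
Lemma~\ref{lem:endpoints}.
\end{proof}

For a nonsingular TN matrix all \(\delta_k\) equal \(1\), and the final
statement is the support formula of \cite[Theorem~3.3]{Xie}.  For other
signatures the orientation may change from one order to the next.

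\begin{example}
Let
\[
 A=\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix},
 \qquad\text{so that}\qquad
 \Gamma_2(A)=\begin{pmatrix}0&1\\1&0\end{pmatrix},
 \qquad \det A=-1.
\]
Condition (ii) holds with \(r=3\) and \(\eps=(1,1,-1)\).  Here \(\delta_1=1\)
and \(\delta_2=-1\).  The zeros of order one lie at the northeast and southwest
corners, and those of order two lie at the other two corners.
\end{example}

\section{The interval property}
\label{sec:interval}

\subsection{Two bound matrices}

A matrix \(Z\in[A,B]_*\) is \emph{interior} if \(z_{ij}\) lies strictly
between \(a_{ij}\) and \(b_{ij}\) whenever these two entries differ.  Interior
matrices are dense in the box.  Since a minor is affine in each entry, its
value at an interior matrix is a convex combination of its values at all the
vertices, with positive weights.  This gives the following observation.

\begin{remark}
\label{rem:interior}
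If a minor has one weak sign on \([A,B]_*\) and vanishes at an interior
matrix, then it vanishes on all of \([A,B]_*\).
\end{remark}

The monotonicity in the next lemma is the usual reason for working with the
checkerboard ordering; compare \cite{Garloff}.

\begin{lemma}
\label{lem:box}
Let \(k\ge1\) and \(A\le^*B\).  Suppose that
\([A,B]_*\subseteq\SR_{k-1}(\eps)\) and \(A,B\in\SR_k(\eps)\).  Then every
\(Z\in[A,B]_*\) satisfies
\begin{equation}
\label{eq:monotone}
 \eps_{k-1}\Gamma_k(A)\le^*\eps_{k-1}\Gamma_k(Z)\le^*\eps_{k-1}\Gamma_k(B)
\end{equation}
and \(\eps_k\Gamma_k(Z)\ge0\).  If \(Z\) is interior, then
\begin{equation}
\label{eq:union}
 \supp\Gamma_k(Z)=\supp\Gamma_k(A)\cup\supp\Gamma_k(B).
\end{equation}
\end{lemma}

\begin{proof}
The derivative of \(\Gamma_k(Z)_{ij}\) with respect to \(z_{pq}\) is either
zero or \((-1)^{(p-i)+(q-j)}\) times a minor of \(Z\) of order \(k-1\).  Hence
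\((-1)^{i+j}\eps_{k-1}\Gamma_k(Z)_{ij}\) is nondecreasing on the box in each
variable \((-1)^{p+q}z_{pq}\).  This is \eqref{eq:monotone}.  Each entry of
\(\Gamma_k(Z)\) thus lies between the corresponding entries of \(\Gamma_k(A)\)
and \(\Gamma_k(B)\), which gives its sign and one inclusion in
\eqref{eq:union}.  The other inclusion follows from
Remark~\ref{rem:interior}.
\end{proof}

A union of two bands need not be a band.  The parity information in
\eqref{eq:monotone} prevents the two bands from separating.

\begin{lemma}
\label{lem:union}
Let \(S,S'\subseteq[p]\times[q]\) be bands of the same orientation.  Suppose
that \(i+j\) has one parity for all \((i,j)\in S\setminus S'\) and the other
parity for all \((i,j)\in S'\setminus S\).  Then \(S\cup S'\) is a band of that
orientation.
\end{lemma}

\begin{proof}
We may assume that the orientation is \(+1\).  Let the rows of \(S\) be
\([a_i,b_i]\) and those of \(S'\) be \([c_i,d_i]\), as in
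\eqref{eq:staircase}.  We claim that \(c_i\le b_i+1\) for every \(i\).

Otherwise take the least \(i\) with \(c_i\ge b_i+2\).  Since \(c_1=1\), we
have \(i\ge2\).  The cell \((i,b_i)\) lies in \(S\setminus S'\), and
\((i,c_i)\) lies in \(S'\setminus S\).  Hence \(c_i-b_i\) is odd, and
\(c_i\ge b_i+3\).  Minimality of \(i\) and \eqref{eq:staircase} give
\[
 c_{i-1}\le b_{i-1}+1\le b_i+1,
 \qquad
 d_{i-1}\ge c_i-1\ge b_i+2.
\]
So the adjacent cells \((i-1,b_i+1)\) and \((i-1,b_i+2)\) both lie in
\(S'\setminus S\), contrary to the parity assumption.

By symmetry \(a_i\le d_i+1\).  Row \(i\) of \(S\cup S'\) is therefore the
interval \([\min\{a_i,c_i\},\max\{b_i,d_i\}]\), and these intervals satisfy
\eqref{eq:staircase}.
\end{proof}

\begin{theorem}
\label{thm:interval}
Let \(1\le r\le\min\{m,n\}\), and let \(A\le^*B\) be \((r-1)\)-nondegenerate
matrices in \(\SR_r(\eps)\).  Then
\[
 [A,B]_*\subseteq\SR_r(\eps).
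\]
\end{theorem}

\begin{proof}
We use induction on \(r\), the case \(r=1\) being immediate.  Let \(r\ge2\).
By induction \([A,B]_*\subseteq\SR_{r-1}(\eps)\), so Lemma~\ref{lem:box}
applies for every \(k\le r\).

Fix \(k<r\), and put \(S=\supp\Gamma_k(A)\) and \(S'=\supp\Gamma_k(B)\).  By
Theorem~\ref{thm:criterion}, both are bands of orientation \(\delta_k\).  By
\eqref{eq:monotone},
\[
 (-1)^{i+j}=
 \begin{cases}
  \eps_{k-1}\eps_k,&(i,j)\in S'\setminus S,\\
  -\eps_{k-1}\eps_k,&(i,j)\in S\setminus S'.
 \end{cases}
\]
Lemma~\ref{lem:union} and \eqref{eq:union} now show that \(\supp\Gamma_k(Z)\)
is a band of orientation \(\delta_k\) for every interior \(Z\).  Together with
the signs from Lemma~\ref{lem:box}, this is condition (ii) of
Theorem~\ref{thm:criterion}.  Every interior matrix thus belongs to the closed
set \(\SR_r(\eps)\), and so does the whole box.
\end{proof}

In particular, if two nonsingular bound matrices have nonnegative minors up
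to order \(r\), then so does every matrix between them.  Taking all orders
answers the question of Adm, Garloff and Titi.

\begin{theorem}
\label{thm:nonsingular}
Let \(A\) and \(B\) be nonsingular \(n\times n\) sign regular matrices with
the same signature \(\eps\).  If \(A\le^*Z\le^*B\), then \(Z\) is nonsingular
and sign regular with signature \(\eps\).
\end{theorem}

\begin{proof}
Theorem~\ref{thm:interval}, with \(r=m=n\), gives sign regularity on the whole
box.  By \eqref{eq:monotone} with \(k=n\), the number \(\det Z\) lies between
\(\det A\) and \(\det B\).  These are nonzero and have the same sign.
\end{proof}

\subsection{Degenerate bound matrices}

The order of nondegeneracy in Theorem~\ref{thm:interval} is best possible for
every signature.  Below, \(E_{ij}\) denotes a matrix unit.

\begin{theorem}
\label{thm:sharpness}
Let \(2\le r\le\min\{m,n\}\), let \(m+n\) be odd, and let \(\eps\) be any
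signature.  There are \((r-2)\)-nondegenerate matrices \(A\le^*B\) in
\(\SR_r(\eps)\) such that \([A,B]_*\not\subseteq\SR_r(\eps)\).
\end{theorem}

\begin{proof}
After a reversal we may assume \(\eps_r=-\eps_{r-2}\).  Choose a matrix \(R\)
of rank \(r-2\) whose minors of each order \(k\le r-2\) are nonzero with sign
\(\eps_k\).  For \(r=2\) take \(R=0\).  For \(r>2\), strictly sign regular
matrices exist for every size and signature \cite{ChoudhuryYadav}.  By
Cauchy--Binet we may take the product of such a matrix of size
\(m\times(r-2)\) with a totally positive matrix of size \((r-2)\times n\).

Let \(t\ne0\) have sign \(\eps_{r-2}\eps_{r-1}\), and put
\[
 A_1=R+tE_{11},\qquad A_2=R+tE_{mn},\qquad Z=R+tE_{11}+tE_{mn}.
\]
For small \(|t|\), the minors of \(A_1,A_2\) of order at most \(r-2\) keep
their strict signs.  A minor of order \(r-1\) is either zero or \(t\) times a
minor of \(R\) of order \(r-2\), so it has weak sign \(\eps_{r-1}\).  All
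minors of order \(r\) vanish.  Thus \(A_1\) and \(A_2\) are
\((r-2)\)-nondegenerate members of \(\SR_r(\eps)\).

The positions \((1,1)\) and \((m,n)\) have opposite parities.  Hence \(A_1\)
and \(A_2\) are comparable under \(\le^*\), and \(Z\) lies between them.  For a
pair of order \(r\) with \(1,m\in I\) and \(1,n\in J\),
\[
 \Delta_{I,J}(Z)=t^2\Delta_{I^\circ,J^\circ}(R).
\]
This is nonzero and has sign \(\eps_{r-2}=-\eps_r\).
\end{proof}

If nondegeneracy is known only for some member of the box, one additional
test matrix suffices.

\begin{theorem}
\label{thm:three-matrices}
Let \(1\le r\le\min\{m,n\}\), and suppose that \([A,B]_*\) contains an
\((r-1)\)-nondegenerate matrix.  Then \([A,B]_*\subseteq\SR_r(\eps)\) if and
only if \(A\), \(B\) and \(M=(A+B)/2\) belong to \(\SR_r(\eps)\).
\end{theorem}

\begin{proof}
Necessity and the case \(r=1\) are clear.  For sufficiency we may assume by
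induction that \([A,B]_*\subseteq\SR_{r-1}(\eps)\).  By
Remark~\ref{rem:interior}, a minor of order \(r-1\) that is nonzero somewhere
in the box is nonzero at \(M\).  Hence \(M\) is \((r-1)\)-nondegenerate and
satisfies condition (ii) of Theorem~\ref{thm:criterion}.  By
Lemma~\ref{lem:box}, every interior matrix has the same signs and zeros as
\(M\) among its contiguous minors of order at most \(r\).  It therefore
satisfies (ii) as well, and the result follows by taking the closure.
\end{proof}

\begin{example}
The midpoint cannot be omitted, even if one bound matrix is nonsingular.  For
\(m=n=4\), let \(A=E_{14}\) and let \(B\) be the identity.  Both are TN and
\(A\le^*B\), but \(\Delta_{\{1,2\},\{2,4\}}(M)=-1/4\).
\end{example}

\section{Zero minors and recognition}
\label{sec:recognition}

Adm and Garloff also proved that two nonsingular TN bound matrices with the
same zero minors share them with every matrix in between
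\cite{AdmGarloffTN}.  The corner obstructions extend this to all signatures.

\begin{theorem}
\label{thm:zero-minors}
Under the hypotheses of Theorem~\ref{thm:nonsingular}, \(\rank Z[U,V]\) lies
between \(\rank A[U,V]\) and \(\rank B[U,V]\) for every corner rectangle
\(U\times V\).  Consequently, a minor that is nonzero at both \(A\) and \(B\)
is nonzero at \(Z\).  If \(A\) and \(B\) have the same contiguous zero pairs,
then all matrices in \([A,B]_*\) have the same zero pairs.
\end{theorem}

\begin{proof}
All three matrices satisfy Theorem~\ref{thm:criterion} with \(r=n\).  By
Lemma~\ref{lem:contiguous-rank}, the rank of a corner submatrix is the largest
order of its nonzero contiguous minors.  A contiguous minor that is nonzero at
\(Z\) is nonzero at \(A\) or \(B\), by \eqref{eq:monotone}.  This gives the
upper bound.

For the lower bound put \(h=\rank Z[U,V]+1\).  We must show that \(A[U,V]\) or
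\(B[U,V]\) has rank less than \(h\), so we may assume \(h\le|U|,|V|\).  Then
\(h<n\), since \(Z\) is nonsingular.  After reversals,
\[
 U=[1,x+h-1],\qquad V=[y,n].
\]
The northeast entry of \(\Gamma_h(Z)\) vanishes, so \(\delta_h=1\).  Also
\(\Gamma_h(Z)_{xy}=0\).  By \eqref{eq:monotone} the same minor vanishes at one
of the bound matrices, say \(A\), where its pair is obstructed at the northeast
or southwest corner.

A \(p\times q\) submatrix of a nonsingular \(n\times n\) matrix has rank at
least \(p+q-n\).  Applied to \(Z[U,V]\), this gives \(x<y\).  By
Lemma~\ref{lem:obstructions}(b), a southwest obstruction would imply
\(\rank A[[x,n],[1,y+h-1]]<h\), and hence \(y<x\).  The obstruction is
therefore at the northeast corner, and \(\rank A[U,V]<h\).

Finally, the zero pairs of each matrix in the box are exactly its obstructed
pairs.  Both consequences follow from the rank bounds and
\eqref{eq:obstruction}.
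\end{proof}

Elimination tests are known for TN matrices \cite{GascaPena} and for strictly
sign regular matrices \cite{CortesPena}.  Theorem~\ref{thm:criterion} gives a
test that allows both an arbitrary signature and vanishing minors.  It is
Dodgson's condensation, together with a rule for the case of a zero divisor.

\begin{theorem}
\label{thm:recognition}
Whether \(A\) is an \((r-1)\)-nondegenerate member of \(\SR_r(\eps)\) can be
decided with \(O(mnr)\) exact arithmetic operations and comparisons.  In
particular, \(O(n^3)\) operations decide whether every member of an
\(n\times n\) box is nonsingular and sign regular with signature \(\eps\).
\end{theorem}

\begin{proof}
We check condition (ii) of Theorem~\ref{thm:criterion} one order at a time and
stop at the first failure.  Once \(\Gamma_k(A)\) is known, its signs and the
shape \eqref{eq:staircase}, or its mirror image, can be checked in \(O(mn)\)
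operations.

Let \(k\ge2\), and suppose that (ii) has been verified with \(k-1\) in place
of \(r\).  For a contiguous pair of order \(k\), identity
\eqref{eq:sylvester} reads
\[
 \Delta_{I^\circ,J^\circ}\,\Delta_{I,J}
 =\Delta_{I_-,J_-}\Delta_{I_+,J_+}-\Delta_{I_-,J_+}\Delta_{I_+,J_-},
\]
and all minors in it are contiguous.  If \(\Delta_{I^\circ,J^\circ}\ne0\), this
determines \(\Delta_{I,J}\).  Otherwise \(k\ge3\), and property \(\Ob_{k-2}\)
gives a corner rectangle \(U\times V\) obstructing \((I^\circ,J^\circ)\).  By
Lemma~\ref{lem:obstructions}(a), \(U\) contains \(i_1\) or \(i_k\), and \(V\)
contains \(j_1\) or \(j_k\).  The same rectangle thus obstructs \((I,J)\), and
we may record \(\Delta_{I,J}=0\) without further computation.

Each order therefore costs \(O(mn)\) operations.  For the last assertion, run
the test with \(r=n\) on both bound matrices, check that the two computed
determinants are nonzero, and apply Theorem~\ref{thm:nonsingular}.
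\end{proof}

\section{Conclusion}

The nonsingular sign regular matrices of every signature have the interval
property.  More generally, sign regularity of order \(r\) passes from two
\((r-1)\)-nondegenerate bound matrices to the whole box, and
\((r-2)\)-nondegeneracy is not enough.  If only some member of the box is
\((r-1)\)-nondegenerate, the bound matrices and the midpoint decide the
question.

These results follow from the shape of the compound supports.  At each order
\(k<r\), the nonzero minors form a band of orientation
\(\eps_{k-1}\eps_{k+1}\), and every zero minor is forced by the rank of a corner
submatrix.  The signs and zeros of the contiguous minors certify this
structure, and for a nonsingular \(n\times n\) matrix they can be checked in
\(O(n^3)\) operations.

\end{document}
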